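\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bd}{{\bm d}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\CM}{\mathbb{CM}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\pac}{p_{\mathrm{acyc}}}
\newcommand{\Lbar}{\overline{L(\bd)}}
\DeclareMathOperator{\aut}{aut}

\title{First Order Limit Probabilities for Given Degree Sequences:\\ A Short Proof from Cycle Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Larrauri and Perarnau proved that, in a sparse random graph with a given degree sequence, the closure of the set of first order limit probabilities is a finite union of intervals, and that it is $[0,1]$ exactly when the graph is acyclic with limit probability at most $1/2$. Their proof determines the distribution of the unicyclic components. We give a short, self-contained proof, under the same hypotheses, that does not need this distribution. Kakeya's condition on partial sums survives when the terms of a series are split, so it is enough to check it for the Poisson law of the cycle counts.
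\end{abstract}

\section{Introduction}

The zero-one law of Glebskii et al.~\cite{GKLT} and Fagin~\cite{Fagin} says that every first order (FO) sentence has limit probability $0$ or $1$ in the uniform random graph. In the binomial random graph with edge probability $c/n$ the limits still exist~\cite{Lynch92}, but they take many values, and one can ask what the set of values looks like. This question was studied by Heinig, M\"uller, Noy and Taraz~\cite{HMNT} for minor-closed classes, by Larrauri, M\"uller and Noy~\cite{LMN} for the binomial model, and by Larrauri and Perarnau~\cite{LP} for graphs with given degrees. We give a simpler proof of the main theorem of~\cite{LP}.

Let $\bd=(\bd_n)_{n\ge1}$, where $\bd_n=(d_v)_{v\in[n]}$ is a degree sequence. Let $\G_n$ be uniformly distributed among the simple graphs on $[n]$ with these degrees, and let $D_n$ be the degree of a uniformly random vertex. Our hypotheses are those of~\cite{LP}.

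\begin{assumption}\label{ass}
For some non-negative integer random variable $D$:
\begin{itemize}
\item[(i)] each $\bd_n$ is realized by a simple graph;
\item[(ii)] $D_n\to D$ in distribution;
\item[(iii)] $\E[D_n]\to\E[D]$ and $\E[D_n^2]\to\E[D^2]<\infty$;
\item[(iv)] every entry of every $\bd_n$ lies in the support of $D$.
\end{itemize}
\end{assumption}

Let $L(\bd)$ be the set of all subsequential limits of the sequences $\Pr(\G_n\models\varphi)$, where $\varphi$ ranges over the FO sentences in the language of graphs. Allowing subsequences is only a convenience; see Remark~\ref{rem:limits}.

\begin{theorem}[Larrauri and Perarnau]\label{thm:main}
Under Assumption~\ref{ass}, the limit
\[
\pac(\bd):=\lim_{n\to\infty}\Pr(\G_n\text{ is acyclic})
\]
exists, and the closure $\Lbar$ is a finite union of closed intervals. Moreover,
\begin{enumerate}
\item[(1)] if $\pac(\bd)>1/2$, then $\Lbar\ne[0,1]$;
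\item[(2)] if $\pac(\bd)\le1/2$, then $\Lbar=[0,1]$.
\end{enumerate}
\end{theorem}

\begin{remark}[Direction of the inequalities]
In \cite[Theorem 1.3]{LP} the inequalities in (1) and (2) are printed the other way round. This is a misprint: edgeless graphs have $\pac(\bd)=1$ and $L(\bd)=\{0,1\}$. The version above is the one proved in \cite[Lemma 7.1]{LP}.
\end{remark}

\begin{remark}[Limits and subsequential limits]\label{rem:limits}
In~\cite{LP}, the set $L(\bd)$ is defined after a convergence law, going back to Lynch~\cite{Lynch05}, which states that all the sequences $\Pr(\G_n\models\varphi)$ converge. The two definitions then agree. We never use this law. In Section~\ref{sec:conv} we also check directly that keeping only the convergent sequences leaves $\Lbar$ unchanged.
\end{remark}

\begin{remark}[The threshold]
Put $\nu:=\E[D(D-1)]/\E[D]$, with $\nu:=0$ if $\E[D]=0$, and
\begin{equation}\label{eq:Q}
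a_k:=\frac{\nu^k}{2k},\qquad
Q:=\exp\Big(-\sum_{k\ge3}a_k\Big)=
\begin{cases}\sqrt{1-\nu}\,e^{\nu/2+\nu^2/4}&\text{if }\nu<1,\\ 0&\text{if }\nu\ge1.\end{cases}
\end{equation}
We will see that $\pac(\bd)=Q$. Since $Q$ decreases with $\nu$, case (2) occurs exactly when $\nu\ge\nu_0$, where $\nu_0\approx0.9368$ solves $Q=1/2$.
\end{remark}

\section{Preliminaries}

\subsection{Notation}

We write $(x)_k=x(x-1)\cdots(x-k+1)$, and w.h.p.\ means with probability tending to $1$. Let $n_i$ be the number of vertices of degree $i$ and $\lambda_i:=\Pr(D=i)$. Set
\[
m:=\sum_v d_v,\qquad w_v:=d_v(d_v-1),\qquad W:=\sum_v w_v,\qquad \Delta:=\max_v d_v.
\]
For fixed $B$ we have $\Delta^2/n\le B^2/n+\E[D_n^2\mathbf 1_{D_n>B}]$, and the right side tends to $\E[D^2\mathbf 1_{D>B}]$ by (ii) and (iii). Letting $B\to\infty$ gives $\Delta^2=o(n)$.

\subsection{Logic preliminaries}

Two graphs are \emph{$r$-equivalent} if they satisfy the same sentences of quantifier rank at most $r$. There are finitely many equivalence classes, and two graphs are $r$-equivalent if and only if Duplicator wins the $r$-round Ehrenfeucht--Fra\"iss\'e game on them \cite[Chapter 3]{Libkin}. The following consequence is standard.

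\begin{lemma}\label{lem:EF}
Suppose that, in each $r$-equivalence class, the graphs $G$ and $G'$ have equally many components or both have at least $r$. Then $G$ and $G'$ are $r$-equivalent.
\end{lemma}

\begin{proof}
Duplicator keeps the visited components of $G$ paired with $r$-equivalent components of $G'$, and follows a winning strategy within each pair. When Spoiler enters a new component, fewer than $r$ pairs have been formed, so the other graph has an unvisited component in the same class.
\end{proof}

This settles the case $\nu=0$. By (iv), $\G_n$ then consists of $n_0$ isolated vertices and $n_1/2$ isolated edges, and each of these numbers is always zero or tends to infinity. So every sentence is eventually true or eventually false. Thus $\pac(\bd)=1$ and $L(\bd)=\{0,1\}$, a union of two one-point intervals.

\emph{From now on we assume $\nu>0$.} Then $m$ and $W$ have order $n$, and $\nu_n:=W/m\to\nu$.

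\subsection{Configuration Model}

Give each vertex $v$ a set of $d_v$ half-edges, and match the $m$ half-edges uniformly at random. The resulting multigraph is the \emph{configuration model} $\CM_n$ \cite{Bol80}. Loops and pairs of parallel edges count as cycles of length $1$ and $2$. Conditioned on having neither, $\CM_n$ is distributed as $\G_n$. Any $k$ prescribed disjoint pairs of half-edges are all matched with probability $1/M_k$, where
\[
M_k:=(m-1)(m-3)\cdots(m-2k+1).
\]

\subsection{Sets of Partial Sums}

Let $q$ be a probability distribution on a countable set $\Omega$. Its \emph{terms} are the numbers $q(\omega)$, counted with multiplicity, and its \emph{partial sums} are the numbers $q(A)$ for $A\subseteq\Omega$.

\begin{definition}
For $\delta>0$, we call $q$ \emph{$\delta$-fine} if
\begin{equation}\label{eq:fine}
\sum_{\omega\,:\,q(\omega)<t}q(\omega)\ \ge\ t\qquad\text{for all }t\in(0,\delta].
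\end{equation}
\end{definition}

This is Kakeya's condition~\cite{Kakeya}, written without an ordering of the terms. If each term is split into two non-negative parts, the left side of~\eqref{eq:fine} can only grow. Hence \emph{splitting preserves $\delta$-fineness}.

\begin{lemma}[Kakeya]\label{lem:kakeya}
If $q$ is $\delta$-fine, then each partial sum lies in an interval of length at least $\delta$ consisting of partial sums. If also no term exceeds $\delta$, then the partial sums fill $[0,1]$.
\end{lemma}

\begin{proof}
Let $b_1\ge b_2\ge\cdots$ be the terms in $(0,\delta]$, and put $s_i:=\sum_{j>i}b_j$. By~\eqref{eq:fine}, $s_0\ge\delta$ and $s_i\ge b_i$ for all $i\ge1$. Starting from any $y\in[0,s_0]$, go through the $b_i$ in order and subtract each one that does not exceed the current remainder. By induction the remainder after step $i$ lies in $[0,s_i]$: either $b_i$ was subtracted, or the remainder is less than $b_i\le s_i$. As $s_i\to0$, the subtracted terms add up to $y$.

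The set of partial sums is therefore the union of the intervals $[u,u+s_0]$, where $u$ ranges over the sums of terms larger than $\delta$. If there are no such terms, then $u=0$ and $s_0=1$.
\end{proof}

\section{Outline of the proof of Theorem~\ref{thm:main}}

The main case is $\nu<1$. In Section~\ref{sec:cycles} we show that the vector $Z_n$ of cycle counts of $\G_n$ has a limit law $\pi$, a product of Poisson distributions. In Section~\ref{sec:trees} we show that a sentence takes essentially one truth value when $\G_n$ is acyclic. This produces the gap in (1).

The key step is in Section~\ref{sec:finite}. A sentence $\varphi$ splits each event $\{Z_n=z\}$ in two, and so splits each term of $\pi$. We do not need to know how. The law $\pi$ is $\delta$-fine for some $\delta=\delta(\nu)$, so the split law is too, and this places the limit probability of $\varphi$ in an interval of length $\delta$ inside $\Lbar$. Hence $\Lbar$ has at most $1/\delta$ components. In Section~\ref{sec:transition} we show that $\delta=Q$ works when $0<Q\le1/2$, and finish the proof.

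The proof in~\cite{LP} instead identifies $\Lbar$ with the set of partial sums of the limit law of the \emph{fragment}, the union of the unicyclic components. For this it excludes components with several cycles, computes the probability of each fragment, and uses a labelling scheme and a branching process to show that these probabilities add up to $1$. That gives more information, but none of these steps is needed for Theorem~\ref{thm:main}.

\section{Cycle distribution}\label{sec:cycles}

Let $X_k$ be the number of $k$-cycles in $\CM_n$, and put
\[
S_k:=\sum_{v_1,\dots,v_k\text{ distinct}}w_{v_1}\cdots w_{v_k}.
\]
This counts the sequences of $k$ distinct vertices with an entering and a leaving half-edge chosen at each. Every possible $k$-cycle is described by $2k$ such sequences. So $\E[X_k]=S_k/(2kM_k)$ for $k\le m/2$, while $X_k=0$ for larger $k$.

\begin{lemma}\label{lem:poisson}
For fixed $K$, the variables $X_1,\dots,X_K$ converge jointly in distribution to independent Poisson variables with means $a_1,\dots,a_K$.
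\end{lemma}

\begin{proof}
By the method of moments \cite[Theorem 1.23]{BolBook}, it suffices to show that $\E[\prod_k(X_k)_{r_k}]\to\prod_ka_k^{r_k}$ for all integers $r_1,\dots,r_K\ge0$. The product inside the expectation counts lists of distinct cycles with prescribed lengths. Let $s=\sum_kkr_k$ be their total length. Since $0\le W^s-S_s\le\binom s2\Delta^2W^{s-1}=o(W^s)$, the lists of vertex-disjoint cycles contribute
\[
\frac{S_s}{M_s\prod_k(2k)^{r_k}}\longrightarrow\prod_ka_k^{r_k}.
\]
The union of any other list is a multigraph $H$ with all degrees at least $2$ and some degree at least $3$. If $H$ has $h$ vertices and $\ell$ edges, then $\ell>h$, and the expected number of copies of $H$ is at most
\[
\frac1{M_\ell}\prod_{u\in V(H)}\sum_vd_v^{\deg_H(u)}
\le\frac{\Delta^{2\ell-2h}}{M_\ell}\Big(\sum_vd_v^2\Big)^h
=O\big((\Delta^2/n)^{\ell-h}\big)=o(1).
\]
There are boundedly many such $H$, and each copy is the union of boundedly many lists.
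\end{proof}

In particular, $\Pr(\CM_n\text{ is simple})\to e^{-a_1-a_2}>0$. So events that hold w.h.p.\ in $\CM_n$ also hold w.h.p.\ in $\G_n$. By independence, the numbers of cycles of lengths $3,\dots,K$ have the same joint limit in both models.

\begin{lemma}\label{lem:long}
For $1\le k\le m/2$ we have $S_k/M_k\le2k\nu_n^k$. Hence $\E[X_k]\le\nu_n^k$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Maclaurin's inequality \cite[Theorem 52]{HLP} says that the $k$-th elementary symmetric function of $N$ non-negative numbers with sum $W$ is at most $\binom Nk(W/N)^k$. At most $m/2$ of the $w_v$ are non-zero, so after adding or removing zeros we may take $N=m/2$. This gives
\[
S_k\le(N)_k(W/N)^k=\nu_n^k\,m(m-2)\cdots(m-2k+2).
\]
Therefore, using $m\ge2k$ in the last step,
\[
\frac{S_k}{M_k}\le\nu_n^k\,\frac{m}{m-2k+1}\prod_{i=1}^{k-1}\frac{m-2i}{m-2i+1}\le2k\nu_n^k.\qedhere
\]
\end{proof}

A \emph{profile} is a finitely supported sequence $z=(z_k)_{k\ge3}$ of non-negative integers. There are countably many profiles. Let $Z_n$ be the profile whose $k$-th entry is the number of $k$-cycles in $\G_n$, and let $Z_n^K$ be obtained from it by setting the entries with $k>K$ to zero. For $\nu<1$, define
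\[
\pi(z):=Q\prod_{k\ge3}\frac{a_k^{z_k}}{z_k!}.
\]
This is a probability distribution on profiles, as its total mass is $Q\prod_{k\ge3}e^{a_k}=1$.

\begin{corollary}\label{cor:profile}
We have $\pac(\bd)=Q$. If $\nu<1$, then $\Pr(Z_n=z)\to\pi(z)$ for every profile $z$, and
\begin{equation}\label{eq:eps}
\varepsilon_K:=\limsup_{n\to\infty}\Pr(Z_n\ne Z_n^K)\longrightarrow0\qquad\text{as }K\to\infty.
\end{equation}
\end{corollary}

\begin{proof}
Let $\nu<1$. Lemma~\ref{lem:long} and Markov's inequality give $\varepsilon_K\le e^{a_1+a_2}\nu^{K+1}/(1-\nu)$, which proves~\eqref{eq:eps}. If $K$ is beyond the support of $z$, then $\Pr(Z_n^K=z)\to\prod_{k=3}^Ke^{-a_k}a_k^{z_k}/z_k!$ by Lemma~\ref{lem:poisson}. Letting $K\to\infty$ gives $\Pr(Z_n=z)\to\pi(z)$, and $z=0$ gives $\pac(\bd)=Q$.

If $\nu\ge1$, then $\limsup_n\Pr(\G_n\text{ is acyclic})\le\exp(-\sum_{k=3}^Ka_k)$ for every $K$, and this bound tends to $0=Q$.
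\end{proof}

\subsection{Previous results}

For regular graphs, Lemma~\ref{lem:poisson} is due to Bollob\'as~\cite{Bol80} and Wormald~\cite{Wormald}. The proof above is the usual one, which is also the one in~\cite{LP}. Corollary~\ref{cor:profile} is contained in \cite[Section 4]{LP}, where long cycles are controlled by a refined subgraph count and two auxiliary inequalities. Lemma~\ref{lem:long} replaces these. We took the idea of using Maclaurin's inequality from Janson's bound on the number of paths \cite[Lemma 5.1]{Janson}.

\section{Tree components}\label{sec:trees}

Let $F(G)$ be the union of the components of $G$ that contain a cycle. The next lemma says that the remaining components do not affect FO properties. Statements of this kind go back to Lynch~\cite{Lynch92,Lynch05}; compare \cite[Theorem 6.1]{LP}. For Theorem~\ref{thm:main} we need it only on the event that $F(\G_n)$ is empty.

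\begin{lemma}\label{lem:trees}
For each sentence $\varphi$ there is a set $\mathcal H$ of unlabelled simple graphs such that, w.h.p., $\G_n\models\varphi$ if and only if $F(\G_n)\in\mathcal H$.
\end{lemma}

\begin{proof}
Call a simple graph \emph{admissible} if all its degrees lie in the support of $D$. By (iv), $\G_n$ is admissible. Fix an admissible $H$ with $\ell$ edges and $h$ vertices, $h_i$ of them of degree $i$. Let $Y(H)$ count the unions of components of $\CM_n$ that are isomorphic to $H$. Choosing the vertices and then assigning their half-edges gives
\begin{equation}\label{eq:Y}
\E[Y(H)]=\frac{\prod_i(n_i)_{h_i}\,i!^{h_i}}{\aut(H)\,M_\ell}
\sim\frac{n^{h-\ell}}{\aut(H)\,\E[D]^\ell}\prod_i(\lambda_i\,i!)^{h_i}.
\end{equation}
For an admissible tree $T$ this shows that $\E[Y(T)]\to\infty$. Since $\aut(T\sqcup T)=2\aut(T)^2$, it also shows that
\[
\E[(Y(T))_2]=2\,\E[Y(T\sqcup T)]\sim\E[Y(T)]^2.
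\]
By Chebyshev's inequality, $Y(T)\to\infty$ in probability.

Let $r$ be the quantifier rank of $\varphi$. Call an admissible graph \emph{rich} if it has at least $r$ components in each $r$-equivalence class that contains an admissible tree. There are finitely many classes, so $\G_n$ is rich w.h.p. Any component of an admissible graph $G$ in one of the other classes lies in $F(G)$. By Lemma~\ref{lem:EF}, two rich graphs $G,G'$ with $F(G)\simeq F(G')$ therefore agree on $\varphi$. Take $\mathcal H:=\{F(G):G\text{ is rich and }G\models\varphi\}$.
\end{proof}

\section{First part of Theorem~\ref{thm:main}: Finitely many intervals}\label{sec:finite}

In this section $0<\nu<1$. For $\nu\ge1$, the next section shows that $\Lbar=[0,1]$.

\begin{lemma}[Splitting]\label{lem:split}
For each $x\in L(\bd)$ there is a splitting $\pi(z)=q(z,0)+q(z,1)$ into non-negative parts such that $x$ is a partial sum of $q$, and every partial sum of $q$ lies in $\Lbar$. In particular, every partial sum of $\pi$ lies in $\Lbar$.
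\end{lemma}

\begin{proof}
Suppose $\Pr(\G_n\models\varphi)\to x$ along a subsequence, and let $I_n\in\{0,1\}$ be the truth value of $\varphi$ in $\G_n$. By a diagonal argument, we may pass to a further subsequence along which all the limits
\[
q(z,i):=\lim\Pr(Z_n=z,\ I_n=i)
\]
exist. By Corollary~\ref{cor:profile}, $q$ is a splitting of $\pi$. Fatou's lemma gives $\sum_zq(z,1)\le x$ and $\sum_zq(z,0)\le1-x$. The two sums add up to $1$, so $x=\sum_zq(z,1)$.

Let $A$ be a finite set of pairs $(z,i)$. The event $(Z_n^K,I_n)\in A$ is expressed by a sentence, namely a Boolean combination of $\varphi$ and sentences ``there are exactly $j$ cycles of length $k$''. Unless $Z_n\ne Z_n^K$, it agrees with the event $(Z_n,I_n)\in A$, whose probability tends to $q(A)$. So $L(\bd)$ has a point within $\varepsilon_K$ of $q(A)$, and $q(A)\in\Lbar$ by~\eqref{eq:eps}. Every partial sum of $q$ is a limit of finite ones.
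\end{proof}

The next estimate uses profiles with two cycles, as in the proof of \cite[Lemma 6.4]{LP}.

\begin{lemma}\label{lem:fine}
The distribution $\pi$ is $\delta$-fine for some $\delta=\delta(\nu)>0$.
\end{lemma}

\begin{proof}
Choose $K$ with $\sum_{3\le j\le K/2}\nu/(2j)\ge1$, and put $\delta:=Qa_K$. The $a_k$ decrease to $0$, so each $t\in(0,\delta]$ satisfies $Qa_{k+1}<t\le Qa_k$ for some $k\ge K$. For $3\le j\le k/2$, consider the profile with one $j$-cycle, one $(k+1-j)$-cycle and nothing else. These profiles are distinct, and their masses satisfy
\[
Qa_k\cdot\frac{\nu}{2j}\ \le\ \frac{Q\nu^{k+1}}{4j(k+1-j)}\ \le\ Qa_{k+1}\ <\ t.
\]
By the choice of $K$, they add up to at least $Qa_k\ge t$.
\end{proof}

\begin{corollary}\label{cor:finite}
The set $\Lbar$ is a union of at most $1/\delta$ closed intervals.
\end{corollary}

\begin{proof}
Let $x\in L(\bd)$ and take $q$ from Lemma~\ref{lem:split}. As a splitting of $\pi$, it is $\delta$-fine. By Lemma~\ref{lem:kakeya}, the connected component of $\Lbar$ containing $x$ is a closed interval of length at least $\delta$. So at most $1/\delta$ components meet $L(\bd)$. Their union is closed and contains $L(\bd)$, hence equals $\Lbar$.
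\end{proof}

\section{Second part of Theorem~\ref{thm:main}: The threshold $\nu_0$}\label{sec:transition}

Together with Corollaries~\ref{cor:profile} and~\ref{cor:finite}, the next lemma completes the proof of Theorem~\ref{thm:main}. The first and last cases of its proof follow \cite[Sections 3.1 and 3.2]{LMN}. The middle case uses profiles with one cycle, as in \cite[Lemma 7.1]{LP}.

\begin{lemma}\label{lem:transition}
If $Q>1/2$, then $\Lbar$ is disjoint from $(1-Q,Q)$. If $Q\le1/2$, then $\Lbar=[0,1]$.
\end{lemma}

\begin{proof}
\emph{Case $Q>1/2$.} Given $\varphi$, take $\mathcal H$ from Lemma~\ref{lem:trees}. The probability that $F(\G_n)$ is empty tends to $Q$. If the empty graph belongs to $\mathcal H$, then $\liminf\Pr(\G_n\models\varphi)\ge Q$. Otherwise $\limsup\Pr(\G_n\models\varphi)\le1-Q$.

\smallskip
\emph{Case $0<Q\le1/2$.} Here $5/6<\nu<1$, because at $\nu=5/6$ formula~\eqref{eq:Q} gives $Q>(1+5/12)/\sqrt6>1/2$. We have $\pi(0)=Q$, and all other terms of $\pi$ are at most $Qa_3<Q$. By Lemmas~\ref{lem:kakeya} and~\ref{lem:split}, it suffices to show that $\pi$ is $Q$-fine.

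Let $t\in(0,Q]$. If $t>Qa_3$, the terms smaller than $t$ add up to $1-Q\ge Q\ge t$. Otherwise $Qa_{k+1}<t\le Qa_k$ for some $k\ge3$. The profiles with a single cycle, of length $k+1$ or $k+2$, then each have mass less than $t$, and their total mass is
\[
Qa_k\Big(\frac{k\nu}{k+1}+\frac{k\nu^2}{k+2}\Big)
\ge t\,\Big(\frac34\cdot\frac56+\frac35\cdot\frac{25}{36}\Big)=\frac{25}{24}\,t.
\]

\emph{Case $Q=0$.} The sentence ``there are at most $j$ cycles of length at most $K$'' has limit probability $\Pr(P_K\le j)$, where $P_K$ is Poisson with mean $\sum_{k=3}^Ka_k$. As $j$ grows, these values climb to $1$ in steps of size $\Pr(P_K=j)$, starting from $\Pr(P_K=0)$. The mean tends to infinity with $K$, so $\max_j\Pr(P_K=j)\to0$. Hence the values are dense in $[0,1]$.
\end{proof}

\section{Remarks on the existence of the limits}\label{sec:conv}

This section is not used in the proof above. It shows, without quoting a convergence law, that $\Lbar$ is also the closure of the set of limits taken along the whole sequence. For $\nu=0$ this is clear. For $\nu\ge1$, the sentences in the last case of Lemma~\ref{lem:transition} have limits that are already dense in $[0,1]$. The next lemma covers the remaining range.

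\begin{lemma}
If $0<\nu<1$, then $\Pr(\G_n\models\varphi)$ converges for every sentence $\varphi$.
\end{lemma}

\begin{proof}
Let $F_n:=F(\CM_n)$, and note that $\CM_n$ is simple if and only if $F_n$ is. By Lemma~\ref{lem:trees}, it suffices to show that $\Pr(F_n\in\mathcal H)$ converges for every set $\mathcal H$ of admissible graphs without tree components. This follows once we know that $\Pr(F_n\simeq H)$ converges for each such graph $H$, and that $|V(F_n)|$ is bounded in probability.

For the first claim, delete from $\bd_n$ one entry $\deg_H(u)$ for each $u\in V(H)$, and let $\CM'$ be the configuration model on the remaining degrees. Then
\[
\Pr(F_n\simeq H)=\E[Y(H)]\cdot\Pr(\CM'\text{ is acyclic}).
\]
The first factor converges by~\eqref{eq:Y}, since $H$ has at least as many edges as vertices. The remaining degrees still satisfy (ii) and (iii) with the same $D$, so the second factor tends to $e^{-a_1-a_2}Q$ by Section~\ref{sec:cycles}.

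For the second claim, fix $\varepsilon>0$. For fixed $k$ and $B$, the expected number of $k$-cycles through a vertex of degree above $B$ is at most
\[
\frac{W^{k-1}}{M_k}\sum_{v\,:\,d_v>B}w_v\longrightarrow\nu^{k-1}\,\frac{\E[D(D-1)\mathbf 1_{D>B}]}{\E[D]},
\]
which is small for large $B$. Long cycles are unlikely by Lemma~\ref{lem:long}. So we can fix $B$ such that, for large $n$, with probability at least $1-\varepsilon$ every vertex on a cycle has degree at most $B$.

On this event, each vertex $v_0$ of $F_n$ lies on a cycle or starts a path $v_0\cdots v_k$ with a further edge from $v_k$ to some $v_j$, $1\le j\le k$, of degree at most $B$. Indeed, walk from $v_0$ to a nearest cycle and then around it. The expected number of vertices on cycles is at most $\sum_kk\nu_n^k=O(1)$. A path of the above kind needs $2k+2\le m$, and by Lemma~\ref{lem:long} the expected number of those of length $k$ is at most
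\[
\frac{m\cdot S_k\cdot kB}{M_{k+1}}
=kB\cdot\frac{S_k}{M_k}\cdot\frac{m}{m-2k-1}
\le kB\cdot2k\nu_n^k\cdot(2k+2).
\]
The sum over $k$ is $O(1)$ as $n\to\infty$, and Markov's inequality finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bol80} B.~Bollob\'as. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. \emph{European J. Combin.} 1 (1980), 311--316.

\bibitem{BolBook} B.~Bollob\'as. \emph{Random Graphs}. 2nd ed., Cambridge University Press, 2001.

\bibitem{Fagin} R.~Fagin. Probabilities on finite models. \emph{J. Symbolic Logic} 41 (1976), 50--58.

\bibitem{GKLT} Y.~V. Glebskii, D.~I. Kogan, M.~I. Liogon'kii and V.~A. Talanov. Range and degree of realizability of formulas in the restricted predicate calculus. \emph{Cybernetics} 5 (1969), 142--154.

\bibitem{HLP} G.~H. Hardy, J.~E. Littlewood and G.~P\'olya. \emph{Inequalities}. 2nd ed., Cambridge University Press, 1952.

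\bibitem{HMNT} P.~Heinig, T.~M\"uller, M.~Noy and A.~Taraz. Logical limit laws for minor-closed classes of graphs. \emph{J. Combin. Theory Ser. B} 130 (2018), 158--206.

\bibitem{Janson} S.~Janson. Susceptibility of random graphs with given vertex degrees. \emph{J. Comb.} 1 (2010), 357--387. arXiv:0911.2636.

\bibitem{Kakeya} S.~Kakeya. On the partial sums of an infinite series. \emph{Sci. Rep. T\^ohoku Imp. Univ.} 3 (1914), 159--164.

\bibitem{LMN} A.~Larrauri, T.~M\"uller and M.~Noy. Limiting probabilities of first order properties of random sparse graphs and hypergraphs. \emph{Random Structures Algorithms} 60 (2022), 506--526. arXiv:2008.09143.

\bibitem{LP} A.~Larrauri and G.~Perarnau. First order logic of sparse graphs with given degree sequences. arXiv:2405.14836, 2024.

\bibitem{Libkin} L.~Libkin. \emph{Elements of Finite Model Theory}. Springer, 2004.

\bibitem{Lynch92} J.~F. Lynch. Probabilities of sentences about very sparse random graphs. \emph{Random Structures Algorithms} 3 (1992), 33--53.

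\bibitem{Lynch05} J.~F. Lynch. Convergence law for random graphs with specified degree sequence. \emph{ACM Trans. Comput. Log.} 6 (2005), 727--748.

\bibitem{Wormald} N.~C. Wormald. The asymptotic distribution of short cycles in random regular graphs. \emph{J. Combin. Theory Ser. B} 31 (1981), 168--182.

\end{thebibliography}

\end{document}
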